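\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\atm}{\text{atm}}
\newcommand{\sol}{\text{sol}}
\newcommand{\vac}{\text{vac}}
\newcommand{\intf}{\text{int-fer}}
\newcommand{\nonint}{\text{non-int-fer}}

\title{Neutrino amplitude decomposition: Exact atmospheric and solar waves in matter of arbitrary density profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurement of the atmospheric--solar interference requires a rule that splits the oscillation $S$ matrix into two amplitudes. The rules that carry the vacuum decomposition into matter assume a uniform density and rest on the eigenvalues of the Hamiltonian. We show that their solar amplitude and interference term survive at $\Delta m^2_{21}=0$. We then construct a decomposition which is exact for any density profile, energy and mass ordering, in all flavor channels. Each amplitude vanishes identically with its own $\Delta m^2$, and the vacuum decomposition is recovered at zero density. In the appearance channels we classify all decompositions with this vanishing property that respect the superposition principle. They differ only by a multiple of one quantity, which is odd under reversal of the profile. The answer is therefore unique for every symmetric profile, such as a chord through a spherical Earth, and it keeps the vacuum mixing coefficients, with matter entering only through the wave factors. We give the decomposed probabilities, closed forms for uniform density, and non-perturbative bounds on the two waves.
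\end{abstract}

\section{Introduction}
\label{sec:intro}

With three generations of leptons there are two independent mass squared differences, and a flavor transition can be driven by either of them. The two amplitudes add coherently. Huber, Minakata and Pestes \cite{HMP} defined these atmospheric and solar amplitudes in vacuum, and proposed to test the three-generation structure by measuring the size of their interference. Accelerator and atmospheric neutrinos, however, cross the Earth. To use them one needs the \emph{amplitude decomposition} in matter.

Minakata took up this problem in ref.~\cite{M1}. He found that the vacuum definition breaks down at first order in the matter potential, which generates a wave involving both $\Delta m^2_{31}$ and $\Delta m^2_{21}$. He asked for the two dynamical modes appropriate to a generic medium, and for a systematic way to compute their amplitudes. As a working rule he inserted into the vacuum formula the eigenvalues and the mixing matrix in matter. These may be the exact ones of Zaglauer and Schwarzer (ZS) \cite{ZS}, or the perturbative ones of Denton, Minakata and Parke (DMP) \cite{DMP}. The DMP decomposition was completed in ref.~\cite{M2}, and its dependence on the rephasing of the $S$ matrix was studied in ref.~\cite{M3}. To our knowledge this is the present state of the art. It is formulated for uniform density, with an extension envisaged only for adiabatic propagation. An earlier splitting, due to Akhmedov, Maltoni and Smirnov (AMS) \cite{AMS}, applies to varying density but does not reduce to that of ref.~\cite{HMP} in vacuum.

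In this paper we solve the problem for an arbitrary profile, with no expansion and no assumption of adiabaticity. The idea is to label a wave by its source instead of its frequency. Because the potential acts on $\nu_e$ alone, the medium transforms the vacuum $\nu_e$ appearance amplitude linearly, and it transforms the two parts of this amplitude separately. A mixed wave remains in the $\nu_\mu-\nu_\tau$ sector, but for a symmetric profile unitarity of the mixing matrix removes it exactly.\footnote{The tools are standard. We use the integral equation for a rank-one potential, and sort the multiple-scattering series by its first leg, in the spirit of Faddeev \cite{Faddeev}. The exact dependence of $S$ on $\theta_{23}$ and $\delta$ in an arbitrary profile is known \cite{YKT,AMS}, and so is its behavior under reversal of the profile \cite{AHLO}. Our claims of novelty concern the decomposition, its uniqueness, and the consequences we draw from it.}

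After fixing the notation in section~\ref{sec:vacuum}, we explain in section~\ref{sec:problem} what the existing prescriptions lack. Section~\ref{sec:exact} constructs the decomposition and section~\ref{sec:unique} settles its uniqueness. The probabilities are given in section~\ref{sec:prob}, and explicit forms and bounds in section~\ref{sec:explicit}. Three technical derivations are placed in the appendices.

\section{Three-flavor evolution and the amplitude decomposition in vacuum}
\label{sec:vacuum}

Let $U$ be the lepton mixing matrix in the Particle Data Group convention, $u_k$ its $k$-th column, and $\mathsf e=(1,0,0)^T$. The flavor basis Hamiltonian is
\begin{equation}
H(x)=\Delta_{21}\Pi_2+\Delta_{31}\Pi_3+\Delta_a(x)\Pi_e,
\qquad \Pi_k\equiv u_ku_k^\dagger,\quad \Pi_e\equiv \mathsf e\,\mathsf e^\dagger ,
\label{H}
\end{equation}
where $\Delta_{ji}\equiv\Delta m^2_{ji}/2E$ and $\Delta_a(x)\equiv\sqrt2G_FN_e(x)$. The profile $\Delta_a(x)$ is any real, bounded, piecewise continuous function on $0\le x\le L$. Antineutrinos are covered by $U\to U^*$, $\Delta_a\to-\Delta_a$.

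We write $S(x,y)$ for the evolution matrix from $y$ to $x$, and $S\equiv S(L,0)$, so that $P(\nu_\beta\to\nu_\alpha)=|S_{\alpha\beta}|^2$. A superscript $R$ marks a quantity computed with the reversed profile $\Delta_a^R(x)\equiv\Delta_a(L-x)$. The profile is \emph{symmetric} if $\Delta_a^R=\Delta_a$. We also use
\begin{equation}
\rho_k\equiv|U_{ek}|^2,\qquad
(\rho_1,\rho_2,\rho_3)=(c_{12}^2c_{13}^2,\ s_{12}^2c_{13}^2,\ s_{13}^2),
\end{equation}
and assume $\rho_1\rho_2\rho_3\ne0$, as is the case in nature. Unless stated otherwise, the indices $i,j$ run over $2,3$.

In vacuum, unitarity of $U$ gives
\begin{equation}
S^\vac_{\alpha\beta}(x)=\delta_{\alpha\beta}+\sum_jU_{\alpha j}U^*_{\beta j}W_j(x),
\qquad W_j(x)\equiv e^{-i\Delta_{j1}x}-1 .
\label{vac}
\end{equation}
The $j=3$ and $j=2$ terms are the amplitudes $S^\atm_{\alpha\beta}$ and $S^\sol_{\alpha\beta}$ of ref.~\cite{HMP}, and the $W_j$ are called the wave factors. The interference term is $P^\intf=2\,\mathrm{Re}[(S^\atm_{\alpha\beta})^*S^\sol_{\alpha\beta}]$, and $P^\nonint$ is the rest of the probability. One measures the interference by fitting the parameter $q$ in
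\begin{equation}
P(q)=P^\nonint+q\,P^\intf .
\label{q}
\end{equation}

\section{Amplitude decomposition in matter: What is missing?}
\label{sec:problem}

\subsection{The definition by limits fails in every medium}
\label{sec:limits}

In refs.~\cite{HMP,M1} the atmospheric (solar) amplitude is first defined as the limit of $S-1$ for $\Delta_{21}\to0$ ($\Delta_{31}\to0$). These limits can add up to $S-1$ only if $S$ is the sum of a function of $\Delta_{21}$ and a function of $\Delta_{31}$. Ref.~\cite{M1} showed that this is false for a small uniform potential. In appendix~\ref{app:nogo} we show that it is false for every nonzero profile. We must therefore allow each amplitude to depend on both splittings.

\subsection{ZS and DMP decompositions: Interference without the solar splitting}
\label{sec:ZS}

For uniform density let $h_k$ and $V$ be the eigenvalues and the mixing matrix in matter. The ZS decomposition selects a reference level $r=1$ or $2$. It takes as the two amplitudes $V_{\alpha k}V^*_{\beta k}[e^{-i(h_k-h_r)L}-1]$ with $k\ne r$ \cite{M1,M2}.

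Let us apply it at $\Delta_{21}=0$, where the DMP decomposition coincides with it. One state decouples with eigenvalue $0$. The other two eigenvalues satisfy
\begin{equation}
h_++h_-=\Delta_{31}+\Delta_a,\qquad h_+h_-=c_{13}^2\Delta_{31}\Delta_a .
\label{hpm}
\end{equation}
With $\phi$ the angle $\theta_{13}$ in matter,
\begin{align}
S_{e\mu}&=s_{23}c_\phi s_\phi e^{-i\delta}\left(e^{-ih_+L}-e^{-ih_-L}\right),\nonumber\\
S_{\tau\mu}&=c_{23}s_{23}\left(c_\phi^2e^{-ih_+L}+s_\phi^2e^{-ih_-L}-1\right).
\end{align}
For $\Delta_a\ne0$, three distinct levels enter $S_{\tau\mu}$ with nonzero weights. Whichever reference level is chosen, the ``solar'' amplitude does not vanish identically.

The same happens in the $\nu_\mu\to\nu_e$ channel. The levels are labeled $h_1<h_2<h_3$ in the normal ordering and $h_3<h_1<h_2$ in the inverted one. By \eqref{hpm}, in both orderings the decoupled level is $h_1$ for neutrinos and $h_2$ for antineutrinos. Thus each choice of $r$ selects the decoupled level for one of the two beams, and for that beam
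\begin{equation}
P(\nu_\mu\to\nu_e)^\intf_{\rm ZS}\Big|_{\Delta_{21}=0}
=-2s_{23}^2\sin^22\phi\,\sin\frac{h_+L}{2}\sin\frac{h_-L}{2}\cos\frac{(h_+-h_-)L}{2}.
\label{fake}
\end{equation}
When $h_\pm L$ are of order one, this is comparable to the whole probability, $s_{23}^2\sin^22\phi\,\sin^2\frac{(h_+-h_-)L}{2}$.

The ZS formulas are a correct separation of the eigenfrequencies. But a fit based on them could exclude $q=0$ in a world with a single $\Delta m^2$. It would not, by itself, establish an interference between the $\Delta m^2_{31}$- and $\Delta m^2_{21}$-driven transitions.

\subsection{Principle of decomposition}
\label{sec:principle}

For an appearance channel, $\alpha\ne\beta$, we require the following for all $\Delta_{21}$, $\Delta_{31}$, $L$ and $\Delta_a(x)$.
\begin{enumerate}
\item \emph{Completeness:} $S_{\alpha\beta}=S^\atm_{\alpha\beta}+S^\sol_{\alpha\beta}$.
\item \emph{Consistency:} $S^\atm_{\alpha\beta}=0$ if $\Delta_{31}=0$, and $S^\sol_{\alpha\beta}=0$ if $\Delta_{21}=0$.
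\item \emph{Superposition:} $S^\atm_{\alpha\beta}$ and $S^\sol_{\alpha\beta}$ are linear combinations of the nine elements of $S$, with coefficients that depend only on $U$ and on the channel.
\end{enumerate}
Conditions 1 and 2 come from refs.~\cite{HMP,M1}, where the second serves as a check on the definition by limits. Condition 3 says that the atmospheric part of a coherent sum of amplitudes is the sum of their atmospheric parts. It holds in vacuum, where $W_j=u_j^\dagger Su_j-u_1^\dagger Su_1$. It also makes the decomposed probabilities invariant under any rephasing $S\to e^{i\chi}S$.

\section{Exact amplitude decomposition in an arbitrary profile}
\label{sec:exact}

Since the potential has only an $ee$ element, the integral form of the Schr\"odinger equation is
\begin{equation}
S_{\alpha\beta}(x,0)=S^\vac_{\alpha\beta}(x)-i\int_0^xdy\,S^\vac_{\alpha e}(x-y)\,\Delta_a(y)\,S_{e\beta}(y,0).
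\label{duhamel}
\end{equation}

\subsection{The channels involving $\nu_e$: Two independent waves}

For $\alpha=e$, eq.~\eqref{duhamel} is a closed equation for the single function $S_{e\beta}$. Its kernel,
\begin{equation}
K(x)\equiv S^\vac_{ee}(x)=\rho_1+\rho_2e^{-i\Delta_{21}x}+\rho_3e^{-i\Delta_{31}x},
\end{equation}
does not depend on $\beta$. We define the \emph{wave factors in matter} by
\begin{equation}
F_j(x)=W_j(x)-i\int_0^xdy\,K(x-y)\,\Delta_a(y)\,F_j(y).
\label{volterra}
\end{equation}
We define $Z_e(x)$ by the same equation with the source $W_j$ replaced by $1$. As $|K|\le1$, the $n$-th power of the integral operator has sup norm at most $(\int_0^L|\Delta_a|dx)^n/n!$. Hence the iteration converges for any strength of the potential, and the solution is unique. When the argument is omitted we mean $x=L$.

By \eqref{vac}, the source of the equation for $S_{e\beta}$ is a linear combination of $1$, $W_2$ and $W_3$. Its solution is the same combination of $Z_e$, $F_2$ and $F_3$:
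\begin{equation}
S_{e\beta}=Z_e\,\delta_{e\beta}
+\underbrace{U_{e3}U^*_{\beta3}F_3}_{S^\atm_{e\beta}}
+\underbrace{U_{e2}U^*_{\beta2}F_2}_{S^\sol_{e\beta}} .
\label{row}
\end{equation}
Reversal of the profile (appendix~\ref{app:reverse}) gives the corresponding result for an initial $\nu_e$,
\begin{equation}
S_{\alpha e}=Z_e^R\,\delta_{\alpha e}+U_{\alpha3}U^*_{e3}F_3^R+U_{\alpha2}U^*_{e2}F_2^R .
\label{column}
\end{equation}
If $\Delta_{j1}=0$ the source $W_j$ vanishes, and so do $F_j$ and $F_j^R$. Conditions 1 and 2 are thus met, and $F_j=W_j$ in vacuum.

Equation \eqref{volterra} identifies the two modes. They are the responses of the same medium to the vacuum atmospheric wave and to the vacuum solar wave. Each feels both splittings through $K$, but neither is a source for the other.

\subsection{The $\nu_\mu-\nu_\tau$ sector: Removing the mixed wave}

Now let $\alpha,\beta\in\{\mu,\tau\}$. Inserting \eqref{vac} and \eqref{row} into \eqref{duhamel}, we obtain
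\begin{align}
S_{\alpha\beta}&=\delta_{\alpha\beta}+\sum_jU_{\alpha j}U^*_{\beta j}W_j
+\sum_{i,j}U_{\alpha i}U^*_{ei}\,T_{ij}\,U_{ej}U^*_{\beta j},
\label{block0}\\
T_{ij}&\equiv-i\int_0^Ldy\,W_i(L-y)\,\Delta_a(y)\,F_j(y).
\label{T}
\end{align}
The terms $T_{23}$ and $T_{32}$ are mixed: the neutrino enters the $\nu_e$ state by one wave and leaves it by the other. Put $T_\pm\equiv(T_{23}\pm T_{32})/2$, and write
\begin{equation}
T_{ij}=T_++\delta_{ij}(T_{jj}-T_+)+\epsilon_{ij}T_- ,
\end{equation}
where $\epsilon_{ij}$ is antisymmetric with $\epsilon_{23}=1$. The first term is independent of $i$ and $j$. For $\alpha,\beta\ne e$ its coefficient in \eqref{block0} is fixed by unitarity of $U$:
\begin{equation}
\sum_{i,j}U_{\alpha i}U^*_{ei}U_{ej}U^*_{\beta j}
=\rho_1U_{\alpha1}U^*_{\beta1}
=\rho_1\Big(\delta_{\alpha\beta}-\sum_jU_{\alpha j}U^*_{\beta j}\Big).
\end{equation}
The right-hand side contains only the flavor structures that are present in vacuum. Therefore
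\begin{equation}
S_{\alpha\beta}=Z\,\delta_{\alpha\beta}+U_{\alpha3}U^*_{\beta3}G_3+U_{\alpha2}U^*_{\beta2}G_2+C_{\alpha\beta}T_- ,
\label{block}
\end{equation}
where
\begin{align}
G_j&\equiv W_j+\rho_jT_{jj}-(\rho_1+\rho_j)T_+,\qquad Z\equiv1+\rho_1T_+,\nonumber\\
C_{\alpha\beta}&\equiv U_{\alpha2}U^*_{e2}U_{e3}U^*_{\beta3}-U_{\alpha3}U^*_{e3}U_{e2}U^*_{\beta2}.
\label{G}
\end{align}

We show in appendix~\ref{app:reverse} that $T_{ij}^R=T_{ji}$. Hence $T_-$ is odd under reversal, and \emph{it vanishes for every symmetric profile}. In that case no mixed term is left in \eqref{block}. For an asymmetric profile we adopt the convention of sharing the last term equally:
\begin{equation}
S^\atm_{\alpha\beta}\equiv U_{\alpha3}U^*_{\beta3}G_3+\tfrac12C_{\alpha\beta}T_-,\qquad
S^\sol_{\alpha\beta}\equiv U_{\alpha2}U^*_{\beta2}G_2+\tfrac12C_{\alpha\beta}T_- .
\label{blockdef}
\end{equation}
If $\Delta_{j1}=0$, then $W_j=F_j=0$ and every $T$ carrying the index $j$ vanishes. So $G_j=T_\pm=0$, and condition 2 holds for any profile. In vacuum $T_{ij}=0$ and we return to \eqref{vac}.

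In the disappearance amplitudes the unoscillated ``1'' is replaced by $Z_e$ or $Z$. Some such change is unavoidable, since even for massless neutrinos $S_{ee}/S_{\mu\mu}=\exp(-i\int_0^L\Delta_adx)$. Notice also that $F_j$, $G_j$ and $T_-$ depend on $U$ only through the $\rho_k$. They are independent of $\theta_{23}$ and $\delta$.

\subsection{How to read the amplitudes off a given $S$ matrix}
\label{sec:read}

It remains to verify condition 3. Consider the two states
\begin{equation}
n_j\equiv u_j-\frac{U_{ej}}{U_{e1}}u_1 .
\end{equation}
They satisfy
\begin{equation}
\mathsf e^\dagger n_j=0,\qquad u_i^\dagger n_j=\delta_{ij},\qquad
n_i^\dagger n_j=\delta_{ij}+\frac{U^*_{ei}U_{ej}}{\rho_1},\qquad
H(x)\,n_j=\Delta_{j1}u_j .
\label{nprop}
\end{equation}
The last relation contains neither the potential nor the other splitting. Thus $n_j$ is a combination of $\nu_\mu$ and $\nu_\tau$ which does not evolve in any medium unless $\Delta_{j1}\ne0$. The initial $\nu_\mu$ state is $U^*_{\mu2}n_2+U^*_{\mu3}n_3$, and the two terms of $S_{e\mu}$ in \eqref{row} are the transition amplitudes of these two components.

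Indeed, contracting \eqref{row}, \eqref{column} and \eqref{block0} with the $n_j$ gives
\begin{equation}
F_j=\frac{\mathsf e^\dagger Sn_j}{U_{ej}},\qquad
F_j^R=\frac{n_j^\dagger S\,\mathsf e}{U^*_{ej}},\qquad
n_i^\dagger Sn_j=n_i^\dagger n_j+\delta_{ij}W_j+U^*_{ei}U_{ej}T_{ij}.
\label{linF}
\end{equation}
For a matrix $X$ define $m_{ij}(X)\equiv n_i^\dagger Xn_j/(U^*_{ei}U_{ej})$. Then \eqref{G} and \eqref{linF} yield
\begin{align}
Z&=\tfrac12\rho_1\left[m_{23}(S)+m_{32}(S)\right],\qquad
T_-=\tfrac12\left[m_{23}(S)-m_{32}(S)\right],\nonumber\\
G_j&=n_j^\dagger Sn_j-Z\,n_j^\dagger n_j .
\label{linG}
\end{align}
All the wave factors are linear in $S$, with coefficients fixed by $U$. We have established our first result.
\begin{quote}
\emph{Equations \eqref{row}, \eqref{column} and \eqref{blockdef} satisfy conditions 1--3 exactly for every density profile, and reduce to \eqref{vac} in vacuum.}
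\end{quote}
In practice one need not solve \eqref{volterra}. Any computation of $S$, in any overall phase convention, gives the decomposition through \eqref{linF} and \eqref{linG}.

We can now make the relation to ref.~\cite{AMS} precise. There $S_{e\mu}=c_{23}A_{e\tilde2}+s_{23}e^{-i\delta}A_{e\tilde3}$, with the amplitudes referring to an orthogonal propagation basis. Comparison with \eqref{row} gives
\begin{equation}
A_{e\tilde2}=c_{12}s_{12}c_{13}F_2,\qquad A_{e\tilde3}=c_{13}s_{13}\left(F_3-s_{12}^2F_2\right).
\end{equation}
Our $n_2$ is proportional to their state $\tilde\nu_2$, whose decoupling at $\Delta_{21}=0$ is well known. But $A_{e\tilde3}$ contains a solar piece and does not vanish at $\Delta_{31}=0$. Condition 2 is achieved by replacing $\tilde\nu_3$ with $n_3$, which is not orthogonal to $n_2$.

\section{Is the decomposition unique?}
\label{sec:unique}

We give two characterizations, which start from different assumptions and lead to the same amplitudes.

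\subsection{All solutions of conditions 1--3}
\label{sec:class}

\begin{quote}
\emph{In each appearance channel, the decompositions obeying conditions 1--3 are exactly the pairs $(S^\atm_{\alpha\beta}+cT_-,\ S^\sol_{\alpha\beta}-cT_-)$, where the constant $c$ depends only on $U$ and the channel. They all coincide for a symmetric profile.}
\end{quote}
Each such pair is a solution, because $T_-$ is linear in $S$ and vanishes if either splitting does.

Conversely, take any solution and subtract our atmospheric amplitude from its atmospheric amplitude. By condition 3 the difference is $d(S)$, where $d$ is a linear functional on $3\times3$ matrices. At $\Delta_{31}=0$ both atmospheric amplitudes are zero. At $\Delta_{21}=0$ both are equal to $S_{\alpha\beta}$. So $d(S)=0$ whenever only one splitting $\Delta_{j1}$ is nonzero.

Apply this to a vacuum layer of length $L_1$ followed by a uniform layer of length $L_2$:
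\begin{equation}
d\left(e^{-i(\Delta_{j1}\Pi_j+\Delta_a\Pi_e)L_2}\,e^{-i\Delta_{j1}\Pi_jL_1}\right)=0 .
\end{equation}
The Taylor coefficients of $1$, $L_1$, $L_2$, $L_1L_2$ and $L_2^2$ give in turn
\begin{equation}
d(1)=d(\Pi_j)=d(\Pi_e)=d(\Pi_e\Pi_j)=d(\Pi_j\Pi_e)=0,\qquad j=2,3 .
\label{eight}
\end{equation}

Since $U_{e1}\ne0$, the vectors $\mathsf e,u_2,u_3$ form a basis. The nine dyads $ab^\dagger$ built from them then form a basis of the matrices. We have $\Pi_e\Pi_j=U_{ej}\,\mathsf e\,u_j^\dagger$ with $U_{ej}\ne0$. Hence \eqref{eight} says that $d$ vanishes on seven of the dyads, namely all except $u_2u_3^\dagger$ and $u_3u_2^\dagger$.

By \eqref{nprop}, $m_{23}$ is nonzero only on the dyad $u_2u_3^\dagger$, and $m_{32}$ only on $u_3u_2^\dagger$. Therefore $d=c'm_{23}+c''m_{32}$ with constants $c'$ and $c''$. Finally $m_{23}(1)=m_{32}(1)=1/\rho_1$, so $d(1)=0$ forces $c''=-c'$. By \eqref{linG}, $d(S)=2c'T_-$, which proves the statement.

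Notice that we did not impose the vacuum limit. It follows from conditions 1--3.

\subsection{Characterization by the vacuum flavor structure}
\label{sec:flavor}

Let us drop conditions 2 and 3. We ask instead that the vacuum coefficients be kept,
\begin{equation}
S_{\alpha\beta}=U_{\alpha3}U^*_{\beta3}Y_3+U_{\alpha2}U^*_{\beta2}Y_2\qquad(\alpha\ne\beta),
\label{ansatz}
\end{equation}
with wave factors $Y_j$ that are independent of $\theta_{23}$ and $\delta$.
\begin{quote}
\emph{For any profile, the only solution of \eqref{ansatz} is $Y_j=F_j$ if $\alpha=e$, and $Y_j=F_j^R$ if $\beta=e$. In the $\nu_\mu-\nu_\tau$ sector a solution exists if and only if $T_-=0$, and it is then $Y_j=G_j$.}
\end{quote}
In view of \eqref{row}, \eqref{column} and \eqref{block}, it suffices to show that the coefficients in those equations are linearly independent functions of $\theta_{23}$ and $\delta$. For $\nu_\mu\to\nu_e$ this is evident from
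\begin{equation}
U_{e3}U^*_{\mu3}=c_{13}s_{13}s_{23}e^{-i\delta},\qquad
U_{e2}U^*_{\mu2}=c_{13}s_{12}\left(c_{12}c_{23}-s_{12}s_{13}s_{23}e^{-i\delta}\right).
\label{coefe}
\end{equation}
The $\nu_\tau\to\nu_e$ channel follows by $c_{23}\to-s_{23}$, $s_{23}\to c_{23}$. For $\nu_\mu\to\nu_\tau$, with $\eta\equiv c_{12}s_{12}s_{13}$,
\begin{align}
U_{\tau3}U^*_{\mu3}&=c_{13}^2c_{23}s_{23},\nonumber\\
U_{\tau2}U^*_{\mu2}&=-(c_{12}^2-s_{12}^2s_{13}^2)c_{23}s_{23}-\eta\left(c_{23}^2e^{i\delta}-s_{23}^2e^{-i\delta}\right),\nonumber\\
C_{\tau\mu}&=-\eta\,c_{13}^2\left(c_{23}^2e^{i\delta}+s_{23}^2e^{-i\delta}\right).
\label{coeft}
\end{align}
In the basis $c_{23}s_{23}$, $c_{23}^2e^{i\delta}$, $s_{23}^2e^{-i\delta}$, these three functions have determinant $2\eta^2c_{13}^4\ne0$. In the inverse channels the coefficients are the complex conjugates, up to a sign. This completes the proof.

Thus $c=0$ is singled out in the $\nu_e$ channels even for an asymmetric profile. The only convention we have added is the sharing of $C_{\alpha\beta}T_-$ in \eqref{blockdef}, a term that cannot be put in the vacuum form.\footnote{One choice is inherited from vacuum: we call $\Delta m^2_{31}$, and not $\Delta m^2_{32}$, the atmospheric splitting. The other choice is obtained by exchanging the vacuum labels 1 and 2. It gives $S^\atm_{e\beta}=U_{e3}U^*_{\beta3}(F_3-F_2)$ and $S^\sol_{e\beta}=-U_{e1}U^*_{\beta1}F_2$. Level crossings in matter play no role in this choice.}

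\section{Non-interference and interference terms in the probability}
\label{sec:prob}

\subsection{Appearance channels: $\nu_\mu\to\nu_e$ vs.\ $\nu_\mu\to\nu_\tau$}

Let $J_r\equiv c_{23}s_{23}c_{12}s_{12}c_{13}^2s_{13}$. From \eqref{row} and \eqref{coefe} we have, for any profile,
\begin{align}
P(\nu_\mu\to\nu_e)^\nonint&=\rho_3|U_{\mu3}|^2|F_3|^2+\rho_2|U_{\mu2}|^2|F_2|^2,\nonumber\\
P(\nu_\mu\to\nu_e)^\intf&=2\,\mathrm{Re}\left[\left(J_re^{i\delta}-s_{23}^2s_{12}^2c_{13}^2s_{13}^2\right)F_3^*F_2\right].
\label{Pmue}
\end{align}
From \eqref{block} and \eqref{coeft} we have, for any symmetric profile,
\begin{align}
P(\nu_\mu\to\nu_\tau)^\nonint&=|U_{\tau3}U_{\mu3}|^2|G_3|^2+|U_{\tau2}U_{\mu2}|^2|G_2|^2,\nonumber\\
P(\nu_\mu\to\nu_\tau)^\intf&=-2\,\mathrm{Re}\Big[\Big\{c_{23}^2s_{23}^2c_{13}^2(c_{12}^2-s_{12}^2s_{13}^2)\nonumber\\
&\hspace{22mm}+J_r(\cos2\theta_{23}\cos\delta+i\sin\delta)\Big\}G_3^*G_2\Big].
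\label{Pmutau}
\end{align}
Unlike \eqref{fake}, these interference terms vanish if either splitting does. They contain the whole $\sin\delta$ term of the probability.

It was observed in ref.~\cite{M1}, in vacuum and in perturbation theory, that $\delta$ dominates the interference in $\nu_\mu\to\nu_e$ but not in $\nu_\mu\to\nu_\tau$. This now has an exact form, because the coefficients of $F_3^*F_2$ and $G_3^*G_2$ do not depend on the energy or on the medium. The $\delta$-independent part of the coefficient in \eqref{Pmue} has magnitude $s_{13}\tan\theta_{12}\tan\theta_{23}\,J_r\simeq0.1J_r$. In \eqref{Pmutau} it is about $5J_r$. These ratios hold at the resonances as well as in vacuum.

\subsection{Disappearance channels}

The test probabilities \eqref{q} sum to one over the final flavors, for all $q$, if and only if
\begin{equation}
P(\nu_\beta\to\nu_\beta)^\intf=-\sum_{\alpha\ne\beta}P(\nu_\beta\to\nu_\alpha)^\intf .
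\label{disapp}
\end{equation}
This relation holds in vacuum, and we take it as the definition in matter. The uniqueness found in section~\ref{sec:unique} then extends to the disappearance probabilities.

For $\nu_e$, we use \eqref{column} and $\sum_{\alpha\ne e}U^*_{\alpha3}U_{\alpha2}=-U^*_{e3}U_{e2}$ to find
\begin{align}
P(\nu_e\to\nu_e)^\nonint&=1-\rho_3(1-\rho_3)|F_3^R|^2-\rho_2(1-\rho_2)|F_2^R|^2,\nonumber\\
P(\nu_e\to\nu_e)^\intf&=2\rho_2\rho_3\,\mathrm{Re}\left[(F_3^R)^*F_2^R\right].
\end{align}
These are the formulas used for JUNO in ref.~\cite{HMP}, with $W_j$ replaced by $F_j^R$. The second line is also the cross term of the two waves in \eqref{column} at $\alpha=e$.

For $\nu_\mu$, let $Q_\alpha\equiv U^*_{\alpha3}U_{\mu3}U_{\alpha2}U^*_{\mu2}$, so that $\sum_\alpha Q_\alpha=0$. For a symmetric profile \eqref{disapp} gives
\begin{equation}
P(\nu_\mu\to\nu_\mu)^\intf=2Q_\mu\,\mathrm{Re}\left[G_3^*G_2\right]-2\,\mathrm{Re}\left[Q_e\left(F_3^*F_2-G_3^*G_2\right)\right].
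\end{equation}
The first term is the cross term of the two waves. The second vanishes in vacuum, and is needed in matter to conserve probability at $q\ne1$.

\section{The wave factors: Explicit forms and bounds}
\label{sec:explicit}

\subsection{Uniform density}

For uniform density $S=p(H)$, where $p(h)=p_0+p_1h+p_2h^2$ interpolates $e^{-ihL}$ at the eigenvalues $h_1,h_2,h_3$. This representation underlies the known exact formulas for the total amplitude \cite{Barger,KTY,HSW}, and what follows is a regrouping of them. Put $D_k\equiv\prod_{l\ne k}(h_k-h_l)$, with $k,l=1,2,3$. Lagrange's formula gives
\begin{equation}
p_2=\sum_k\frac{e^{-ih_kL}}{D_k},\qquad
p_1=\sum_k\frac{(h_k-\Delta_{21}-\Delta_{31}-\Delta_a)\,e^{-ih_kL}}{D_k}.
\end{equation}
From $Hn_j=\Delta_{j1}u_j$ and $\mathsf e^\dagger Hu_j=(\Delta_{j1}+\Delta_a)U_{ej}$, eqs.~\eqref{linF} and \eqref{linG} give
\begin{equation}
Z=p_0,\qquad G_j=p(\Delta_{j1})-p(0),\qquad F_j=G_j+p_2\Delta_a\Delta_{j1}.
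\end{equation}
Explicitly,
\begin{align}
F_3&=\Delta_{31}\sum_k\frac{h_k-\Delta_{21}}{D_k}e^{-ih_kL},&
G_3&=\Delta_{31}\sum_k\frac{h_k-\Delta_{21}-\Delta_a}{D_k}e^{-ih_kL},\nonumber\\
F_2&=\Delta_{21}\sum_k\frac{h_k-\Delta_{31}}{D_k}e^{-ih_kL},&
G_2&=\Delta_{21}\sum_k\frac{h_k-\Delta_{31}-\Delta_a}{D_k}e^{-ih_kL}.
\label{uniform}
\end{align}
Coincident eigenvalues are covered by continuity. Each wave factor is symmetric in $h_1,h_2,h_3$. One never has to decide which level difference is the solar one, a question that ref.~\cite{M1} raised for high densities.

As a check, work to leading order in $s_{13}$ and $\Delta_{21}$, where the eigenvalues are $0,\Delta_a,\Delta_{31}$. Then
\begin{equation}
F_3\simeq\frac{\Delta_{31}}{\Delta_{31}-\Delta_a}\left(e^{-i\Delta_{31}L}-e^{-i\Delta_aL}\right),\qquad
F_2\simeq\frac{\Delta_{21}}{\Delta_a}\left(e^{-i\Delta_aL}-1\right).
\end{equation}
Inserted in \eqref{Pmue}, they give at leading order the atmospheric, solar and interference terms of Cervera \emph{et al.}~\cite{Cervera}.

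\subsection{Infinitesimal matter potential revisited}

One iteration of \eqref{volterra} with a uniform potential gives
\begin{equation}
F_j=W_j+\Delta_a\sum_{k=1}^3\rho_k\left(B_{kj}-B_{k1}\right)+O(\Delta_a^2),\qquad
B_{kl}\equiv\frac{e^{-i\Delta_{k1}L}-e^{-i\Delta_{l1}L}}{\Delta_{kl}},
\end{equation}
with $B_{kk}\equiv-iLe^{-i\Delta_{k1}L}$. The coefficient of $\Delta_aB_{32}$ in $S_{e\mu}$ is
\begin{equation}
\rho_2U_{e3}U^*_{\mu3}+\rho_3U_{e2}U^*_{\mu2}
=s_{12}c_{13}s_{13}\left(c_{12}s_{13}c_{23}+\cos2\theta_{13}\,s_{12}s_{23}e^{-i\delta}\right).
\end{equation}
This is the term that obstructed the decomposition in ref.~\cite{M1}. Its first piece, in which the neutrino starts as $\nu_3$, belongs to $S^\atm_{e\mu}$. Its second piece, which starts as $\nu_2$, belongs to $S^\sol_{e\mu}$.

\subsection{Bounds valid for any profile}

Three inequalities are proved in appendix~\ref{app:bounds}. The first makes condition 2 quantitative:
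\begin{equation}
|F_j|\le\frac{|\Delta_{j1}|L}{\sqrt{\rho_1+\rho_j}} .
\label{b1}
\end{equation}
In particular $|F_2|\le|\Delta_{21}|L/c_{13}$, whatever resonant or parametric enhancement the medium provides. The constant is within $1.2\%$ of the best possible, since $F_2\simeq-i\Delta_{21}L$ at short distance.

Next, let $k$ be the element of $\{2,3\}$ other than $j$, and let $F_j^{2\nu}$ be the value of $F_j$ at $\Delta_{k1}=0$. For $\beta\ne e$, $U_{ej}U^*_{\beta j}F_j^{2\nu}$ is the amplitude defined by limits in section~\ref{sec:limits}. We have
\begin{equation}
|F_j-F_j^{2\nu}|\le\sqrt{\frac{\rho_k}{\rho_1+\rho_j}}\;|\Delta_{21}\Delta_{31}|\int_0^Ldx\,x(L-x)\,|\Delta_a(x)| .
\label{b2}
\end{equation}
The right-hand side is of second order in the expansion of Arafune, Koike and Sato \cite{AKS}, in which $\Delta_{21}L$ and $\Delta_aL$ are small. So our $\nu_\mu\to\nu_e$ amplitudes reduce to those of ref.~\cite{M1} in the one case where the definition by limits was found to work, and \eqref{b2} bounds the error of that definition.

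For illustration take $\rho_2=0.30$, $\rho_3=0.022$, $|\Delta_{31}|L=\pi$ and $\Delta_{21}L=0.095$. With the T2K-like value $\Delta_aL=0.15$, the error is below $5\times10^{-3}$ for $|F_3|\simeq2$, and below $1.2\times10^{-3}$ for $|F_2|\simeq0.095$.

Finally, the term shared by convention in \eqref{blockdef} obeys $|C_{\tau\mu}|\le\sqrt{\rho_1\rho_2\rho_3}$, by \eqref{coeft}, and
\begin{equation}
|T_-|\le\frac{|\Delta_{21}\Delta_{31}|}{2\sqrt{(\rho_1+\rho_2)(\rho_1+\rho_3)}}\int_0^Ldx\,x(L-x)\,|\Delta_a(x)-\Delta_a(L-x)| .
\label{b3}
\end{equation}
Take the same vacuum phases and a DUNE-like baseline with a $10\%$ asymmetry, $|\Delta_a-\Delta_a^R|L\le0.07$. Then $|C_{\tau\mu}T_-|<1.5\times10^{-4}$.

\section{Concluding remarks}

We have decomposed the three-flavor $S$ matrix into atmospheric and solar amplitudes in matter of arbitrary density profile. The construction is exact. It covers both resonances and non-adiabatic passages such as the mantle--core boundary. In contrast to the ZS and DMP decompositions, its interference term exists only if both mass splittings do.

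Completeness, consistency and superposition determine the appearance amplitudes for every symmetric profile. The requirement of keeping the vacuum flavor structure selects the same amplitudes, and fixes them in the $\nu_e$ channels for asymmetric profiles too. A convention is needed only in the $\nu_\mu-\nu_\tau$ sector with an asymmetric profile, for a term bounded by \eqref{b3}.

The price is that a wave in matter no longer has a single frequency, as \eqref{uniform} shows. Section~\ref{sec:ZS} explains why: splitting by eigenfrequencies violates consistency. Our construction also relies on the potential acting on $\nu_e$ alone, so it does not cover sterile neutrinos or general non-standard interactions.

We have not studied the experimental sensitivity to $q$. Since \eqref{linF} and \eqref{linG} need only the $S$ matrix that an oscillation analysis already computes, such a study can be carried out with a realistic Earth model, using one definition for reactor, accelerator and atmospheric data.

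\appendix

\section{Non-additivity of the $S$ matrix in matter}
\label{app:nogo}

Let $\Phi(x)\equiv\int_0^x\Delta_ady$, $S_0(x)\equiv e^{-i\Phi(x)\Pi_e}$ and $\hat\Pi_j(x)\equiv S_0^\dagger(x)\Pi_jS_0(x)$. The matrix $S_0^\dagger(x)S(x,0)$ evolves with the Hamiltonian $\sum_j\Delta_{j1}\hat\Pi_j(x)$. Its Dyson series gives
\begin{equation}
S_0^\dagger(L)\,\frac{\partial^2S}{\partial\Delta_{21}\partial\Delta_{31}}\bigg|_{\Delta_{21}=\Delta_{31}=0}
=-\int_0^Ldx\int_0^xdy\left[\hat\Pi_2(x)\hat\Pi_3(y)+\hat\Pi_3(x)\hat\Pi_2(y)\right].
\end{equation}
The trace of each product in the bracket is
\begin{equation}
\left|u_2^\dagger S_0(x)S_0^\dagger(y)u_3\right|^2=4\rho_2\rho_3\sin^2\frac{\Phi(x)-\Phi(y)}{2}\ \ge0 .
\end{equation}
If $S$ is the sum of a function of $\Delta_{21}$ and a function of $\Delta_{31}$, the mixed derivative vanishes. Then $\Phi(x)-\Phi(y)\in2\pi\mathbb Z$ for all $x$ and $y$. Since $\Phi$ is continuous and $\Phi(0)=0$, it vanishes identically, and there is no matter along the path.

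\section{Reversal of the profile}
\label{app:reverse}

Transposing the Dyson series of $S$ reverses the order of the factors and replaces $H$ by $H^*$. The substitution $y\to L-y$ in all the integration variables restores the order. This gives the known relation \cite{AHLO}
\begin{equation}
S[U,\Delta_a]^T=S[U^*,\Delta_a^R].
\end{equation}
The functions $F_j$ and $Z_e$ are unchanged by $U\to U^*$. Applying \eqref{row} to the right-hand side therefore gives \eqref{column}.

Inserting the iterated solution of \eqref{volterra} into \eqref{T}, we have
\begin{align}
T_{ij}=\sum_{n\ge1}(-i)^n\int_{0<y_1<\dots<y_n<L}d^ny\;&W_i(L-y_n)\,W_j(y_1)\nonumber\\
&\times\prod_{l=1}^n\Delta_a(y_l)\prod_{l=1}^{n-1}K(y_{l+1}-y_l).
\end{align}
The substitution $y_l\to L-y_{n+1-l}$ preserves the domain and the product of the kernels. It exchanges $i$ with $j$ and replaces $\Delta_a$ by $\Delta_a^R$. Hence $T_{ij}=T_{ji}^R$.

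\section{Derivation of the bounds}
\label{app:bounds}

\subsection{Proof of \eqref{b1}}

We use an energy-variance argument of the Mandelstam--Tamm type \cite{MT}. Put $\kappa\equiv\Delta_{j1}/n_j^\dagger n_j$. By \eqref{nprop},
\begin{equation}
\|(H(z)-\kappa)n_j\|^2=\|\Delta_{j1}u_j-\kappa n_j\|^2=\frac{\rho_j\Delta_{j1}^2}{\rho_1+\rho_j}\equiv\gamma_j^2,\qquad\gamma_j\ge0,
\end{equation}
independently of the potential. Integrating the $z$ derivative of $S(x,z)e^{-i\kappa(z-y)}n_j$ from $y$ to $x$ gives
\begin{equation}
S(x,y)n_j-e^{-i\kappa(x-y)}n_j=-i\int_y^xdz\,e^{-i\kappa(z-y)}S(x,z)\,(H(z)-\kappa)\,n_j .
\end{equation}
This vector has norm at most $\gamma_j(x-y)$, and so does its image under $S^\dagger(x,y)$. Taking the $e$ components of the two vectors, and using $\mathsf e^\dagger n_j=0$, we obtain
\begin{equation}
|\mathsf e^\dagger S(x,y)n_j|\le\gamma_j(x-y),\qquad |n_j^\dagger S(x,y)\,\mathsf e|\le\gamma_j(x-y).
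\label{leak}
\end{equation}
With \eqref{linF}, the first inequality is \eqref{b1}.

\subsection{Proofs of \eqref{b2} and \eqref{b3}}

The evolution matrices of two Hamiltonians $H$ and $H'$ satisfy
\begin{equation}
S-S'=-i\int_0^Ldx\,S(L,x)\,[H(x)-H'(x)]\,S'(x,0).
\label{diff}
\end{equation}
First take $H'=H-\Delta_{k1}\Pi_k$. Then
\begin{equation}
U_{ej}(F_j-F_j^{2\nu})=-i\Delta_{k1}\int_0^Ldx\,\left[\mathsf e^\dagger S(L,x)u_k\right]\left[u_k^\dagger S'(x,0)n_j\right].
\end{equation}
The first bracket has modulus at most 1. Since $u_k^\dagger H'=\Delta_aU^*_{ek}\mathsf e^\dagger$ and $u_k^\dagger n_j=0$, the second bracket equals
\begin{equation}
-iU^*_{ek}\int_0^xdy\,\Delta_a(y)\,\mathsf e^\dagger S'(y,0)n_j .
\end{equation}
By \eqref{leak} applied to $S'$, its modulus is at most $\sqrt{\rho_k}\,\gamma_j\int_0^xdy\,y|\Delta_a(y)|$. Doing the $x$ integral and dividing by $\sqrt{\rho_j}$ gives \eqref{b2}.

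Next take $H'=H^R$. From \eqref{linF} and $T_{23}^R=T_{32}$ we have $n_2^\dagger(S-S^R)n_3=2U^*_{e2}U_{e3}T_-$. So \eqref{diff} gives
\begin{equation}
2U^*_{e2}U_{e3}T_-=-i\int_0^Ldx\,[\Delta_a(x)-\Delta_a^R(x)]\left[n_2^\dagger S(L,x)\,\mathsf e\right]\left[\mathsf e^\dagger S^R(x,0)n_3\right].
\end{equation}
By \eqref{leak} the last two brackets are bounded by $\gamma_2(L-x)$ and $\gamma_3x$. This gives \eqref{b3}.

\end{document}
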